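\documentclass[11pt]{amsart}

\title[Symmetry groups of spatial graphs via Smith theory]
{Mapping class groups and topological symmetry groups of spatial graphs via Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\TSG}{\mathrm{TSG}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\pat}{\underline{\underline{m}}}

\begin{document}

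\begin{abstract}
We give a simpler proof of Cho and Koda's criterion for the mapping
class group of a graph in the 3-sphere to coincide with its topological
symmetry group. Smith's inequality takes the place of the realization
theorems for 3-manifolds. We also correct one case of the criterion,
which concerns graphs with loops.
\end{abstract}

\maketitle

\begin{small}
\noindent\textbf{2020 Mathematics Subject Classification}: 57M15; 57K30, 57S17

\noindent\textbf{Keywords}: spatial graph; mapping class group;
topological symmetry group; Smith theory.
\end{small}

\section*{Introduction}

A {\it spatial graph} in this paper is a finite connected graph $\Gamma$,
without vertices of valency one, embedded in $S^3$.
The isotopy classes of homeomorphisms of the pair $(S^3,\Gamma)$ form its
{\it mapping class group} $\MCG(S^3,\Gamma)$.
Each class permutes the oriented edges of $\Gamma$, and the graph
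automorphisms obtained in this way form Simon's
{\it topological symmetry group} $\TSG(S^3,\Gamma)$
\cite{Sim86, FNPT05}.
A subscript $+$ indicates that only orientation-preserving
homeomorphisms of $S^3$ are used.
Cho and Koda \cite{CK13} studied the following.

\begin{question}
For which $\Gamma$ do we have $\MCG_+(S^3,\Gamma)\cong\TSG_+(S^3,\Gamma)$,
and for which do we have $\MCG(S^3,\Gamma)\cong\TSG(S^3,\Gamma)$?
\end{question}

Their answer, for $\Gamma$ not a knot, is that the first isomorphism holds
exactly when the exterior $M$ of $\Gamma$ is atoroidal and $\Gamma$ has no
sphere of type I, II or III, and that the second then holds exactly when
$\Gamma$ does not lie on a 2-sphere \cite[Theorems 2.5 and 3.2]{CK13}.
We reprove both statements (Theorems \ref{thm:positive} and \ref{thm:full}).
For graphs with loops, one case must be added to their definition of
type III. Section \ref{sec:example} shows that the first statement is false
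without it.

Johannson's finiteness theorem \cite{Joh79} shows that under the above
conditions a mapping class acting trivially on $\Gamma$ has finite order.
The problem is to show that it is trivial.
For this step, \cite{CK13} applies Johannson's theorem again to an auxiliary
graph, uses the homotopy groups of the homeomorphism group of a surface,
and analyzes the action on the pieces of $\partial M$ case by case.
The key input there is that the mapping class group of $M$ relative to
$\partial M$ is torsion free, which comes from Heil and Tollefson's
Nielsen realization theorem for Haken manifolds \cite{HT87}.
Their second theorem also relies on realization in dimension three.
Alternatively, one can realize the mapping classes by isometries, using
\cite[Lemma 3.1]{HM97} (see also \cite{HHMP10}); this rests on Thurston's
hyperbolization theorem and Mostow rigidity.

We do not realize anything on $M$.
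A class $f$ of prime order $p$ which preserves the orientation and acts
trivially on $\Gamma$ is trivial on $\partial M$ for homological reasons.
The covering space of $M$ belonging to the fixed subgroup of $f_*$ is then
a component of the fixed set of a cyclic shift of coordinates, acting on a
covering space of $M^p$ which is homotopy equivalent to $M$.
Since $H_2(M)=0$, Smith's inequality forces the fixed subgroup to be all of
$\pi_1(M)$.
This is the whole argument, and it occupies Lemma \ref{lem:model} and
Proposition \ref{prop:torsionfree}.
The same lemma handles orientation-reversing classes in
Section \ref{sec:full}. That section is no shorter than its counterpart in
\cite{CK13}, but it too avoids realization in dimension three.
We still use Johannson's theorem, once, and Waldhausen's theorem that
homotopy implies isotopy.
We also write out two verifications that \cite{CK13} leaves to the reader:
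that Johannson's theorem applies, and that the conditions are necessary.

The use of $M^p$ is a form of Serre's construction
\cite[Section VIII.3]{Bro82}, and applying Smith theory to fixed subgroups
is a known method in group cohomology; see Adem \cite{Ade96}.
What is added here is its application to these two theorems.

\begin{notation}
All spaces and maps are piecewise linear, and $\Gamma$ is never a knot.
We write $V$ for a regular neighborhood of $\Gamma$, $M$ for the closure of
$S^3\setminus V$, and $g$ for the genus of $\partial M$.
For homeomorphisms of $M$, the symbol $\simeq$ means homotopy through maps of
the pair $(M,\partial M)$.
The fixed set of a map or an automorphism is denoted by $\Fix$, and the field
with $p$ elements by $\F_p$.
\end{notation}

\section{Spatial graphs and their exteriors}

\subsection{The exterior}

Loops and multiple edges are allowed, and points of valency two are not
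counted as vertices.
Thus every vertex $v$ has valency $\deg v\geqslant 3$, and $g\geqslant 2$.
For each edge $e$ choose a meridian disk $D_e$ of $V$, put
$m_e=\partial D_e$, and let $A_e$ be an annular neighborhood of $m_e$ in
$\partial M$.
The rest of $\partial M$ consists of one sphere $B_v$ with $\deg v$ holes for
each vertex $v$.
As $\chi(B_v)<0$, the meridians $m_e$ are essential and pairwise non-parallel
in $\partial M$.

The disks $D_e$ cut $V$ into balls. Each is a cone with apex a vertex of
$\Gamma$, and meets $\Gamma$ in a subcone.
So a homeomorphism or isotopy of $\partial M$ preserving each $m_e$ and its
two sides extends to one of $V$ fixing $\Gamma$, by {\it coning} first over
the disks and then over the balls.

By Alexander duality, $H_1(M)\cong\Z^g$ is generated by the meridians, and
$H_i(M)=0$ for $i\geqslant 2$.
Since $\Gamma$ is connected, $M$ is irreducible, and hence aspherical by the
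sphere theorem.
No torus is parallel to $\partial M$, so $M$ is {\it atoroidal} precisely when
it contains no incompressible torus.

\subsection{Mapping classes acting trivially on the graph}

Let $\K$ and $\K_+$ be the kernels of the surjections
$\MCG(S^3,\Gamma)\to\TSG(S^3,\Gamma)$ and
$\MCG_+(S^3,\Gamma)\to\TSG_+(S^3,\Gamma)$.
The targets are finite, so the two isomorphisms in the Question hold if and
only if $\K_+=1$ and $\K=1$, respectively.
Call a homeomorphism of $S^3$ {\it standard} if it fixes $\Gamma$ pointwise
and preserves $V$, each $D_e$ and each $A_e$.
By uniqueness of regular neighborhoods, every element of $\K$ has a standard
representative.

\begin{theorem}[{\cite[Theorem 7.1]{Wal68}}]
\label{thm:waldhausen}
A homeomorphism of a compact orientable irreducible $3$-manifold with
non-empty boundary which is homotopic to the identity relative to the boundary
is isotopic to the identity relative to the boundary.
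\end{theorem}

The next lemma is routine; compare \cite[Section 2]{Kod15}.

\begin{lemma}
\label{lem:homotopy}
\begin{enumerate}
\item
Let $f$ be a homeomorphism of $M$ which is the identity on $\partial M$, and
let $x\in\partial M$.
Then $f\simeq\id$ if and only if $f_*=\id$ on $\pi_1(M,x)$, and in that case
$f$ is isotopic to the identity relative to $\partial M$.
\item
A standard homeomorphism $f$ represents $1\in\K$ if and only if
$f|_M\simeq\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homotopy $f\simeq\id$ restricts to a homotopy from $\id_{\partial M}$ to
itself, so the track of $x$ is central in $\pi_1(\partial M,x)$.
This center is trivial, and therefore $f_*=\id$.
Conversely, suppose that $f_*=\id$.
Since $M$ is aspherical and $\partial M$ is connected, $f$ is homotopic to the
identity relative to $\partial M$, and Theorem \ref{thm:waldhausen} applies.

(2) An isotopy of $(S^3,\Gamma)$ restricts to a proper homotopy of
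$S^3\setminus\Gamma$, which is $M$ with an open collar attached.
This gives the ``only if'' part.
If $f|_M\simeq\id$, then $f|_{\partial M}$ is isotopic to the identity.
The isotopy can be chosen to preserve the meridians, because they are
essential and pairwise non-parallel \cite[Section 3.6]{FM12}.
Extend it over $V$ by coning and over $M$ using a collar.
Now $f$ is the identity on $\partial M$.
Alexander's trick on the disks $D_e$ and then on the balls makes it the
identity on $V$, by an isotopy preserving $\Gamma$.
Part (1) finishes the proof.
\end{proof}

\subsection{Review on Johannson's theorem}

We follow the terminology of \cite{Joh79}; see \cite[Section 2]{HoM99} for a
summary.
The surfaces $A_e$ and $B_v$ form a complete boundary pattern $\pat$ of $M$.
Since the circles of $J=\bigcup_e\partial A_e$ are disjoint and essential,
$\pat$ is {\it useful} exactly when no essential simple closed curve in
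$\partial M$ meeting $J$ in at most three points bounds a disk in $M$.
In that case $(M,\pat)$ has a characteristic submanifold $\Sigma$.
It is a disjoint union of admissible $I$-bundles and Seifert fibered spaces
whose frontier consists of essential squares, annuli and tori.
Every submanifold of this kind is admissibly isotopic into $\Sigma$, and
$\Sigma$ is {\it full}: adding a complementary component to $\Sigma$ never
gives a submanifold of this kind.
The pair $(M,\pat)$ is {\it simple} if each component of $\Sigma$ is a regular
neighborhood of an element of $\pat$.

\begin{theorem}[{\cite[Proposition 27.1]{Joh79}}]
\label{thm:johannson}
If $\pat$ is useful and $(M,\pat)$ is simple, then the group $\MCG(M,\pat)$ of
isotopy classes of homeomorphisms preserving $\pat$ is finite.
\end{theorem}

\begin{corollary}
\label{cor:johannson}
Suppose that $M$ is atoroidal, and that every disk and every incompressible
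annulus in $M$ with boundary in $\bigcup_v B_v$ is boundary-parallel.
Then $\MCG(M,\pat)$ is finite.
\end{corollary}

\begin{proof}
Suppose that a disk $D$ violates usefulness.
Then $\partial D$ cannot be isotoped into any $B_v$, so it runs exactly once
across one annulus $A_e$ and misses the others.
The boundary of a neighborhood of $\partial D\cup A_e$ lies in some $B_v$, and
it is essential because $g\geqslant 2$.
It bounds the band sum of two copies of $D$ along $m_e$, contrary to the
hypothesis. So $\pat$ is useful.

By usefulness, the frontier of a solid torus neighborhood of $A_e$ is an
essential annulus, so $\Sigma$ contains a neighborhood of every $A_e$.
Hence the frontier of $\Sigma$ contains no squares, and consists of essential
annuli with boundary in $\bigcup_v B_v$.
Each is parallel to an annulus in $\partial M$, which must contain exactly one
$A_e$.
As $\Sigma$ is full, it is either a regular neighborhood of $\bigcup_e A_e$ or
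all of $M$.
In the first case Theorem \ref{thm:johannson} applies.
In the second, $M$ is an $I$-bundle over a surface of Euler characteristic
$1-g<0$ in which every two-sided essential simple closed curve is peripheral.
This surface is a pair of pants, and $\MCG(M,\pat)$ is finite because its
elements have fiber-preserving representatives \cite[Corollary 5.9]{Joh79}.
\end{proof}

\subsection{Review on periodic maps}

We need Smith's inequality and two classical facts about surfaces.

\begin{theorem}[{Smith, Floyd; see \cite[Theorem III.4.1]{Bre72}}]
\label{thm:smith}
Let $p$ be a prime, and let $\sigma$ be a simplicial automorphism of a
finite-dimensional simplicial complex $X$ with $\sigma^p=\id$.
Then for every $n\geqslant 0$,
\[
\sum_{i\geqslant n}\dim H_i(\Fix(\sigma);\F_p)\leqslant
\sum_{i\geqslant n}\dim H_i(X;\F_p).
\]
\end{theorem}

\begin{theorem}[{see \cite{Ker83} and \cite[Section 6.4]{FM12}}]
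\label{thm:surface}
Let $\varphi$ be a mapping class of finite order of a closed orientable
surface of genus at least two.
\begin{enumerate}
\item
The class $\varphi$ is represented by an isometry, of the same order, of some
hyperbolic metric.
\item
If $\varphi$ acts trivially on the first integral homology, then $\varphi=1$.
\end{enumerate}
\end{theorem}

\section{The positive groups}
\label{sec:positive}

We first replace a homeomorphism of finite order up to homotopy by a periodic
map of a larger space.

\begin{lemma}
\label{lem:model}
Let $p$ be a prime, and let $f$ be a homeomorphism of $M$ such that $f^p$ is
the identity on $\partial M$ and $f^p\simeq\id$.
Then there are a finite-dimensional simplicial complex $X$, a simplicial
automorphism $\sigma$ of $X$ with $\sigma^p=\id$, and a homotopy equivalence
$j\colon M\to X$ with the following properties.
\begin{enumerate}
\item
We have $\sigma j=jf$ on $\partial M$.
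\item
If $x\in\partial M$ is fixed by $f$, then the component of $\Fix(\sigma)$
containing $j(x)$ is the covering space of $M$ belonging to the subgroup
$\Fix(f_*)$ of $\pi_1(M,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\phi\colon M\to M^p$ and $s\colon M^p\to M^p$ by
\[
\phi(z)=(z,f(z),\ldots,f^{p-1}(z)),\qquad
s(z_1,\ldots,z_p)=(z_2,\ldots,z_p,z_1).
\]
Let $q\colon X\to M^p$ be the covering belonging to the image of $\phi_*$, and
let $j\colon M\to X$ be the corresponding lift of $\phi$.
Since $\phi_*$ is injective and both spaces are aspherical, $j$ is a homotopy
equivalence.

Take $x\in\partial M$.
The maps $s\phi$ and $\phi f$ differ only in their last coordinates, which are
$\id$ and $f^p$.
So they agree on $\partial M$ and, by Lemma \ref{lem:homotopy}(1), on
$\pi_1(M,x)$.
Hence $s$ lifts to a homeomorphism $\sigma$ of $X$ with $\sigma j(x)=jf(x)$.
Uniqueness of lifts on the connected surface $\partial M$ gives (1).
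Then $\sigma^p$ is a covering transformation fixing $j(x)$, so $\sigma^p=\id$.
We triangulate $X$ by lifting an $s$-invariant triangulation of $M^p$.

The fixed set of $s$ is the diagonal $\Delta\cong M$, so $\Fix(\sigma)$ is a
union of components of $q^{-1}(\Delta)$.
Suppose that $f(x)=x$.
A loop $\gamma$ in $\Delta$ based at $x$ lifts to a loop at $j(x)$ if and only
if $(\gamma,\ldots,\gamma)$ lies in the image of $\phi_*$, that is,
$f_*\gamma=\gamma$. This proves (2).
\end{proof}

\begin{proposition}
\label{prop:torsionfree}
The group $\K_+$ is torsion free.
\end{proposition}

\begin{proof}
Let $p$ be a prime, and take a standard representative of an element of $\K_+$
whose $p$-th power is trivial.
It fixes $\Gamma$ and preserves each oriented meridian, so it acts trivially on
\[
H_1(\partial M)\cong H_1(V)\oplus H_1(M).
\]
By Lemma \ref{lem:homotopy}(2) and Theorem \ref{thm:surface}(2), its
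restriction to $M$ is isotopic to a homeomorphism $f$ which is the identity on
$\partial M$ and satisfies $f^p\simeq\id$.

Take $x\in\partial M$, and let $Y\to M$ be the covering belonging to
$\Fix(f_*)\subset\pi_1(M,x)$.
Lemma \ref{lem:model} and Theorem \ref{thm:smith} with $n=2$ give
$H_2(Y;\F_p)=0$.
Since $\Fix(f_*)$ contains the image of $\pi_1(\partial M,x)$, the closed
surface $\partial M$ lifts homeomorphically to a component of $\partial Y$.
A closed boundary component of a connected 3-manifold is null-homologous only
if the manifold is compact and has no other boundary component.
So $Y\to M$ has one sheet, which means that $f_*=\id$.
By Lemma \ref{lem:homotopy}, the given element is trivial.
\end{proof}

We turn to the topological conditions.
A {\it pinched sphere} is the quotient of a 2-sphere obtained by identifying
two points; their image is the {\it pinch point}.
Let $P\subset S^3$ be either a sphere meeting $\Gamma$ in exactly one or two
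vertices, or a pinched sphere meeting $\Gamma$ only in its pinch point, which
is a vertex.
We may take $P\cap V$ to be a union of cones with apexes at these vertices.
Then $F=P\cap M$ is a disk or an annulus with boundary in $\bigcup_v B_v$, and
every such disk or annulus arises from some $P$ by coning.
The two components of $S^3\setminus P$ are the {\it sides} of $P$.
If $P$ is pinched, one side meets a small sphere around the pinch point in two
disks. The other meets it in an annulus, and we call it the {\it annular side}.

\begin{definition}
\begin{enumerate}
\item
A sphere $P$ through one vertex is of {\it type I} if both sides meet $\Gamma$.
\item
A sphere $P$ through two vertices is of {\it type II} if $F$ is incompressible
and each side meets at least two edges.
\item
A pinched sphere $P$ is of {\it type III} if $F$ is incompressible, the annular
side meets at least one edge, and the other side meets at least two.
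\end{enumerate}
\end{definition}

\begin{remark}
These are the spheres of \cite{CK13}, with one difference: there, a pinched
sphere whose annular side contains just a single loop is not counted.
The definitions agree for graphs without loops.
In general, Theorem \ref{thm:positive} implies the ``only if'' part of
\cite[Theorem 2.5]{CK13} as printed, and the ``if'' part for every graph for
which it is true.
\end{remark}

\begin{lemma}
\label{lem:spheres}
Let $F=P\cap M$ be a disk or an incompressible annulus.
\begin{enumerate}
\item
If $P$ is of type I, II or III, then the components of $\partial F$ are
essential and pairwise non-parallel in $\partial M$.
\item
If $P$ is of none of these types and $M$ is atoroidal, then $F$ is
boundary-parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a side of $P$, and let $k$ be the number of ends of edges which
leave $P$ into $U$.
The surface $G=\partial M\cap\overline{U}$ has boundary $\partial F$, and
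\[
\chi(G)=\varepsilon-k+\sum_{v\in U}(2-\deg v),
\]
where $\varepsilon=1$ if $F$ is a disk, $\varepsilon=0$ if $U$ is an annular
side, and $\varepsilon=2$ otherwise.
If $F$ is a disk, the formula shows that $G$ is a disk exactly when $U$ misses
$\Gamma$. As $M$ is irreducible, both assertions follow in this case.

Let $F$ be an incompressible annulus.
Its boundary curves are essential, so $k\geqslant\varepsilon$, and $G$ is an
annulus exactly when $\chi(G)=0$.
This happens if and only if $k=\varepsilon$ and $U$ contains no vertex, that
is, $U$ meets exactly $\varepsilon/2$ edges.
So $P$ is of type II or III if and only if neither side cuts an annulus from
$\partial M$. This proves (1).

For (2), choose $U$ so that $G$ is an annulus.
The manifold $W=M\cap\overline{U}$ is bounded by the torus $F\cup G$, and
$\pi_1(W)$ injects into $\pi_1(M)$ because $F$ is incompressible.
Since $M$ is atoroidal, $\partial W$ compresses in $W$, so $W\subset S^3$ is a
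solid torus.
A component of $\partial F$ is essential on $\partial W$ and bounds a disk in
$V$, outside $W$.
It is therefore a longitude of $W$, and $F$ is parallel to $G$.
\end{proof}

\begin{theorem}
\label{thm:positive}
For a spatial graph $\Gamma$ in $S^3$ other than a knot, the following are
equivalent.
\begin{enumerate}
\item
$\MCG_+(S^3,\Gamma)\cong\TSG_+(S^3,\Gamma)$.
\item
The group $\MCG_+(S^3,\Gamma)$ is finite.
\item
The exterior $M$ is atoroidal, and $\Gamma$ has no sphere of type I, II or III.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that (1) means $\K_+=1$.
So (1) and (2) are equivalent by Proposition \ref{prop:torsionfree}.

Assume (3).
By Lemma \ref{lem:spheres}(2) and Corollary \ref{cor:johannson}, the group
$\MCG(M,\pat)$ is finite.
By Lemma \ref{lem:homotopy}(2), every element of $\K_+$ has finite order.
Hence $\K_+=1$ by Proposition \ref{prop:torsionfree}.

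It remains to find a non-trivial element of $\K_+$ when (3) fails.

\medskip
\noindent{\it Case} 1: There is a sphere $P$ of type I, II or III.
In a thin product neighborhood $F\times[0,1]$ of $F=P\cap M$, rotate
$F\times\{t\}$ through the angle $2\pi t$.
Extend by the identity over $M$ and by coning over $V$.
On $\partial M$, this standard homeomorphism consists of one left or right Dehn
twist about each component of $\partial F$.
By Lemma \ref{lem:spheres}(1), it is not homotopic to the identity there
\cite[Chapter 3]{FM12}.
So it is non-trivial in $\K_+$ by Lemma \ref{lem:homotopy}(2).

\medskip
\noindent{\it Case} 2: There is an incompressible torus $T$ in $M$.
It bounds a solid torus in $S^3$, which must contain $V$.
The other side is a knot exterior $W\subset M$, and $\pi_1(W)$ injects into
$\pi_1(M)$.
Let $\mu$ be its meridian, and let $f$ be the twist in the direction of $\mu$
supported in a collar of $T$ outside $W$.
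Then $f$ is the identity on $V$, and with a base point on $\partial M$ it acts
on $\pi_1(W)$ as conjugation by $\mu^{\pm1}$.
The group $\pi_1(W)$ is normally generated by $\mu$ and contains $\Z^2$, so
$\mu$ is not central in it.
Thus $f_*\neq\id$, and $f$ is non-trivial in $\K_+$ by
Lemma \ref{lem:homotopy}.
\end{proof}

\section{The full groups}
\label{sec:full}

We now allow homeomorphisms which reverse the orientation.
Say that $\Gamma$ is a {\it plane graph} if it lies on a 2-sphere in $S^3$.
The reflection in such a sphere is an orientation-reversing element of order
two in $\K$. Lemma \ref{lem:model} yields the converse.

\begin{proposition}
\label{prop:plane}
If $\K$ contains an orientation-reversing element of order two, then $\Gamma$
is a plane graph.
\end{proposition}

\begin{proof}
Let $h$ be the restriction to $M$ of a standard representative.
Then $h^2\simeq\id$, and $h$ reverses each meridian.
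By Theorem \ref{thm:surface}(1), we may isotope $h$ so that on $\partial M$ it
is an isometric involution of a hyperbolic metric.
Moving the metric by an isotopy and conjugating $h$, we may assume that the
meridians are geodesics.
Then $h$ again maps each $m_e$ to itself, reversing its orientation and hence
preserving its sides.
Coning extends $h|_{\partial M}$ to an involution of $V$ which is a reflection
on each disk $D_e$ and on each complementary ball.
Its fixed set is a connected surface $R\supset\Gamma$, properly embedded in
$V$, with $\chi(R)=\chi(\Gamma)=1-g$.
We shall cap off $R$ to a sphere.
Apply Lemma \ref{lem:model} to $h$ with $p=2$, and use coefficients in $\F_2$.

\medskip
\noindent{\it Step} 1: The boundary $\partial R$ has at least $g+1$
components, and $H_1(\Fix(\sigma))=0$.

The invariant curves $j(m_e)$ span $H_1(X)\cong\F_2^{\,g}$, so $\sigma$ acts
trivially on $H_1(X)$.
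Consequently, for a path $a$ with ends in $\Fix(\sigma)$, the class of the
cycle $a+\sigma a$ depends only on the components of $\Fix(\sigma)$ containing
the ends. It is additive under concatenation.
So if $r$ components of $\Fix(\sigma)$ meet $j(\partial R)$, the classes given
by paths with ends on $j(\partial R)$ span a space of dimension at most $r-1$.
Each $j(m_e)$ is such a cycle, and therefore $r\geqslant g+1$.
On the other hand, the total dimension of $H_*(\Fix(\sigma))$ is at most $g+1$
by Theorem \ref{thm:smith}. Both assertions follow.

\medskip
\noindent{\it Step} 2: Each component $c$ of $\partial R$ is null-homotopic
in $M$.

Take $x\in c$, and let $Y\to M$ be the covering belonging to
$\Fix(h_*)\subset\pi_1(M,x)$.
By Lemma \ref{lem:model}(2) and Step 1, $H_1(Y)=0$.
The curve $c$ lifts to $\partial Y$, where it therefore bounds a compact
connected properly embedded surface $S$, and every such surface is two-sided.
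Choose $S$ of maximal Euler characteristic.
By the loop theorem, $\pi_1(S)$ injects into $\pi_1(Y)=\Fix(h_*)$.
It suffices to show that these groups are equal, for then $H_1(S)=0$ and $S$
is a disk.

Let $Z\to M$ be the covering belonging to $\pi_1(S)$, and lift $x$, $c$ and
$S$ to $Z$.
The map $h$ has a lift $\tilde h$ which fixes $c$ and exchanges its two sides
in $\partial Z$.
Since $S\to Z$ is a homotopy equivalence, $[S]$ is the only non-zero element
of $H_2(Z,c)$.
So $\tilde h$ preserves the mod $2$ intersection number with $S$ of paths with
ends in $\partial Z\setminus c$.
Suppose that $\gamma\in\Fix(h_*)\setminus\pi_1(S)$.
Then $\gamma$ lifts to a path $\alpha$ from $x$ to a point of
$\partial Z\setminus c$, and $\tilde h\alpha$ is homotopic to $\alpha$
relative to its ends.
Push the initial point of $\alpha$ slightly off $c$ in $\partial Z$ to obtain
a path $\alpha'$.
Then $\tilde h\alpha'$ is homotopic, relative to its ends, to a short arc in
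$\partial Z$ crossing $c$ once, followed by $\alpha'$.
Hence $\tilde h\alpha'\cdot S=\alpha'\cdot S+1$, a contradiction.

\medskip
By Step 2, Dehn's lemma and an innermost disk argument, the components of
$\partial R$ bound disjoint disks in $M$.
Their union with $R$ is a closed connected surface containing $\Gamma$.
By Step 1, its Euler characteristic is at least $(1-g)+(g+1)=2$, so it is a
sphere.
\end{proof}

\begin{theorem}
\label{thm:full}
Suppose that $\Gamma$ is not a knot and satisfies the equivalent conditions of
Theorem \ref{thm:positive}.
Then the groups $\MCG(S^3,\Gamma)$ and $\TSG(S^3,\Gamma)$ are isomorphic
exactly when $\Gamma$ is not a plane graph.
\end{theorem}

\begin{proof}
If $\Gamma$ is a plane graph, a reflection shows that $\K\neq 1$.
Conversely, since $\K_+=1$, a non-trivial element of $\K$ reverses the
orientation and has order two. So Proposition \ref{prop:plane} applies.
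\end{proof}

\section{An example}
\label{sec:example}

We show that the case added to the definition of type III is needed.
Let $K$ be a trefoil knot.
Slide the ends of an unknotting tunnel of $K$ to a single point $v$, so that
the tunnel becomes a loop $\tau$ and the exterior of $K\cup\tau$ is a
handlebody of genus two.
Let $\tau'$ be a parallel copy of $\tau$, so that $\tau\cup\tau'$ bounds a thin
bigon $Q$ with both corners at $v$.

\begin{proposition}
The bouquet $\Gamma=K\cup\tau\cup\tau'$ has atoroidal exterior, and has no
sphere of type I, II or III in the sense of \cite{CK13}.
Nevertheless, $\MCG_+(S^3,\Gamma)$ is infinite.
\end{proposition}

\begin{proof}
Cutting $M$ along the disk $Q\cap M$ gives the exterior of $K\cup\tau$.
So $M$ is a handlebody, and is atoroidal.
A sphere of type I would separate $K$ from $\tau$ or from $\tau'$.
The trefoil group would then be a free factor of the free group
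$\pi_1(S^3\setminus(K\cup\tau))\cong\pi_1(S^3\setminus(K\cup\tau'))$, which is
impossible.
There is no sphere of type II, because $\Gamma$ has only one vertex.
As $\Gamma$ has only three loops, every pinched sphere has a side containing at
most one of them, and so is not of type III in the sense of \cite{CK13}.

Now let $P$ be the boundary of a neighborhood of $Q\setminus\{v\}$ which tapers
to $v$ at both corners.
This is a pinched sphere with $K$ on its annular side and $\tau$, $\tau'$ on
the other.
If $P\cap M$ were compressible, one of its boundary curves would bound a disk
in $M$, and coning this disk would give a sphere of type I.
So $P$ is of type III in our sense, and $\MCG_+(S^3,\Gamma)$ is infinite by
Theorem \ref{thm:positive}.
\end{proof}

\end{document}
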